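\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1 (#2).}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Partitioning edge-coloured hypergraphs into monochromatic tight cycles without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

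\begin{abstract}
Bustamante, Corsten, Frankl, Pokrovskiy and Skokan proved that an $r$-edge-coloured $k$-uniform hypergraph with independence number at most $\alpha$ has a vertex partition into monochromatic tight cycles whose number is bounded in terms of $k$, $r$ and $\alpha$. We give a short elementary proof of this theorem. Hypergraph regularity and the linear bound on Ramsey numbers of bounded-degree hypergraphs are both replaced by one application of a standard Cauchy--Schwarz estimate. The only result used without proof is Ramsey's theorem.
\end{abstract}

\section{Introduction and main results}

How many monochromatic cycles does it take to partition the vertex set of an edge-coloured complete graph? For two colours, Lehel conjectured that one cycle of each colour is enough if degenerate cycles are allowed, and Bessy and Thomass\'e~\cite{BT} proved this. For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} obtained the bound $O(r^2\log r)$ by what is now called the absorption method. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered it to $O(r\log r)$ for large complete graphs, and Li and Wang~\cite{LW} recently found colourings that require $(1-o(1))r\log\log r$ cycles. S\'ark\"ozy~\cite{S} showed that the number of cycles stays bounded in host graphs of bounded independence number.

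In a $k$-uniform hypergraph, or \emph{$k$-graph}, there are several kinds of cycle. Loose cycles were treated by Gy\'arf\'as and S\'ark\"ozy~\cite{GS13,GS14}. A \emph{tight cycle} is a cyclic sequence of more than $k$ distinct vertices such that every $k$ consecutive ones form an edge. A single vertex also counts as a monochromatic tight cycle. Gy\'arf\'as~\cite{G} conjectured that boundedly many monochromatic tight cycles suffice to partition an $r$-edge-coloured complete $k$-graph. This was proved in the following stronger form, where $\alpha(G)$ is the largest size of a vertex set containing no edge of $G$.

\begin{thm}[Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS}]\label{thm:main}
Given positive integers $k$, $r$ and $\alpha$, there is a constant $c=c(k,r,\alpha)$ with the following property. If $G$ is a $k$-graph with $\alpha(G)\le\alpha$ whose edges are coloured with $r$ colours, then $V(G)$ has a partition into at most $c$ monochromatic tight cycles.
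\end{thm}

The proof in~\cite{BCFPS} has two deep inputs. The strong hypergraph regularity lemma, together with an extension lemma, supplies short tight paths with prescribed ends. The theorem that bounded-degree hypergraphs have linear Ramsey numbers~\cite{CFKO} supplies absorbers and long cycles. For large complete $k$-graphs, Bandyopadhyay and Lo~\cite{BL} later obtained a bound that is polynomial in $r$. Their argument passes through rainbow cycles in edge-coloured multigraphs, and it also relies on hypergraph regularity and on linear Ramsey numbers.

We prove Theorem~\ref{thm:main} in full with neither input. The new point is that no path with prescribed ends has to be found. We put the vertices to be absorbed, two at a time, on short tight paths, each of which is closed into a tight cycle by a positive proportion of all $(k-1)$-tuples. Such a path behaves like a vertex of large degree in a bipartite graph, with the closing tuples as its neighbours. The argument for graphs from~\cite{EGP} then joins the paths into few cycles. The lemma obtained in this way also produces the absorbers and the long cycles, when it is applied in uniformity $k+1$. The resulting constant $c$ is explicit, though it is not polynomial in $r$.

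Several parts of the proof are borrowed. The absorption method, and the use of P\'osa's theorem on an auxiliary graph of common neighbourhoods, come from~\cite{EGP} and are also used in~\cite{BCFPS}. From~\cite{BCFPS} we take the general form of the absorption lemma, the passage to a hypergraph of monochromatic cliques, and the idea of choosing absorbers repeatedly until an independent transversal would appear. The Cauchy--Schwarz estimate goes back to Erd\H{o}s~\cite{E}. Treating $(k-1)$-tuples as vertices of a graph is close in spirit to the reduction to multigraphs in~\cite{BL}.

As observed in~\cite{BCFPS}, the theorem extends to $p$-th powers of tight cycles, in which every $k+p-1$ consecutive vertices span a clique. For complete graphs this answers a question of Elekes, Soukup, Soukup and Szentmikl\'ossy~\cite{ESSS}; see Corsten and Mendon\c{c}a~\cite{CM} for an extension to other bounded-degree graphs. We recall the deduction, which shows that this result has an elementary proof too.

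\begin{cor}[\cite{BCFPS}]
For each positive integer $p$, Theorem~\ref{thm:main} holds with $p$-th powers of tight cycles in place of tight cycles and a constant $c=c(k,r,p,\alpha)$.
\end{cor}

\begin{proof}
The monochromatic cliques of $G$ on $k+p-1$ vertices form an $r$-edge-coloured $(k+p-1)$-graph. By Ramsey's theorem, its independence number is bounded in terms of $k$, $r$, $p$ and $\alpha$. Apply Theorem~\ref{thm:main} to it.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:short} we count closed tight walks of length $2k$. In Section~\ref{sec:abslemma} we deduce the absorption lemma, which covers a small set of vertices by few tight cycles, provided that each of them sends many edges to some much larger sets. In Section~\ref{sec:absmethod} we use this lemma to cover almost all of any vertex set by few cycles which can spare many of their vertices. In Section~\ref{sec:proof} we do this at most $\alpha$ times, and then cover what is left with the help of the spare vertices.

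\subsection{Notation}

If $k=1$, then at most $\alpha$ vertices are not edges and each non-empty colour class is a tight cycle, so $c=r+\alpha$ works. From now on let $k\ge2$.

The \emph{density} of a subset $N$ of a finite non-empty set $\Omega$ is $|N|/|\Omega|$. All random choices are uniform and independent. Tuples of vertices are written in bold, and juxtaposition denotes concatenation. A tuple \emph{avoids} a set if none of its entries lies in that set.

Let $H$ be a $k$-graph. A \emph{tight walk} in $H$ is a sequence of vertices in which every $k$ consecutive terms form an edge, and in particular are distinct. Let $B_1,\dots,B_{k-1}\subseteq V(H)$ be non-empty, but not necessarily disjoint, and let $\Omega=B_1\times\dots\times B_{k-1}$. A vertex $v$ is \emph{$\e$-dense to $\Omega$} in $H$ if the tuples $(x_1,\dots,x_{k-1})\in\Omega$ with $\{x_1,\dots,x_{k-1},v\}\in E(H)$ have density at least $\e$.

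\subsection{Finding short closed walks}\label{sec:short}

The following lemma comes from the standard count of complete $k$-partite $k$-graphs with parts of size two.

\begin{lemma}\label{lem:short}
Let $H$ be a $k$-graph, and let $Y$ be a non-empty set of vertices that are $\e$-dense to $\Omega=B_1\times\dots\times B_{k-1}$. For random $u,v\in Y$ and $\bx,\by\in\Omega$, the sequence $\bx\,u\,\by\,v\,\bx$ is a tight walk with probability at least $\e^{2^k}$.
\end{lemma}

\begin{proof}
Write $\bx\,u=(a_1,\dots,a_k)$ and $\by\,v=(b_1,\dots,b_k)$. For $0\le i\le k$, let $E_i$ be the event that every tuple in
\[
\{a_1,b_1\}\times\dots\times\{a_i,b_i\}\times\{a_{i+1}\}\times\dots\times\{a_k\}
\]
forms an edge. By assumption, $\PP(E_0)\ge\e$. Let $i\ge1$ and condition on all $a_j$ and $b_j$ with $j\ne i$. Then $E_{i-1}$ says that $a_i$ lies in a certain set, and $E_i$ says that $a_i$ and $b_i$ both lie in that set. So if $q$ is the conditional probability of $E_{i-1}$, then
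\[
\PP(E_i)=\EE[q^2]\ge\EE[q]^2=\PP(E_{i-1})^2 .
\]
Hence $\PP(E_k)\ge\e^{2^k}$. Any $k$ consecutive terms of $a_1\cdots a_k\,b_1\cdots b_k\,a_1\cdots a_{k-1}$ carry each index exactly once, so this sequence is a tight walk whenever $E_k$ holds.
\end{proof}

\subsection{Absorption Lemma}\label{sec:abslemma}

We now come to the main lemma. In it, $X$ is the set to be covered and $S\setminus X$ is a set of vertices that must not be used.

\begin{lemma}\label{lem:key}
Let $k\ge2$, $0<\e\le1$ and $C=C(k,\e):=12k^2\e^{-2^{k+1}}$. Let $H$ be a $k$-graph, let $X\subseteq S\subseteq V(H)$, and let $B_1,\dots,B_{k-1}\subseteq V(H)$ be non-empty sets of size at least $C|S|$. Suppose that every vertex of $X$ is $\e$-dense to $\Omega=B_1\times\dots\times B_{k-1}$. Then $X$ can be covered by at most $C$ vertex-disjoint tight cycles, each of which is a single vertex of $X$ or has the form
\begin{equation}\label{eq:form}
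v_1\,\bz_1\,v_2\,\bz_2\cdots v_\ell\,\bz_\ell,
\qquad\text{where $\ell\ge2$, $v_i\in X$, and $\bz_i\in\Omega$ avoids $S$.}
\end{equation}
In particular, these cycles have at most $k|X|$ vertices in total.
\end{lemma}

We need a theorem of P\'osa~\cite{P}, and include its short proof.

\begin{thm}[P\'osa]\label{thm:posa}
Every graph $F$ has a vertex partition into at most $\alpha(F)$ cycles, where single vertices and single edges count as cycles.
\end{thm}

\begin{proof}
Take a longest path $w_1w_2\cdots$ in $F$, and let $w_i$ be its last vertex that is equal or adjacent to $w_1$. The cycle $w_1\cdots w_i$ contains $w_1$ and all its neighbours. Deleting it therefore lowers the independence number, and we can use induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\delta=\e^{2^k}/2$, so that $C=3k^2/\delta^2$. If $W$ is a set of at most $k|S|$ vertices and $\bx\in\Omega$ is random, then
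\begin{equation}\label{eq:avoid}
\PP(\bx\text{ has an entry in }W)\le\sum_{i=1}^{k-1}\frac{|W|}{|B_i|}<\frac{k^2}{C}=\frac{\delta^2}{3}.
\end{equation}
For a sequence $P=u\,\by\,v$ with $u,v\in X$ and $\by\in\Omega$, let
\[
N(P)=\{\bx\in\Omega:\ \bx\,P\,\bx\text{ is a tight walk}\}.
\]
Call $P$ a \emph{segment} if $u\ne v$, the tuple $\by$ avoids $S$, and $N(P)$ has density at least $\delta$. The $k+1$ vertices of a segment are distinct, and so are the entries of each tuple in $N(P)$.

\step{1}{Cover by segments}
Let $\cP$ be a maximal family of vertex-disjoint segments, and let $Y$ be the set of vertices of $X$ that it leaves uncovered. We claim that $|Y|\le2/\delta$.

Suppose not, and choose $u,v\in Y$ and $\by\in\Omega$ at random. By Lemma~\ref{lem:short}, the expected density of $N(u\,\by\,v)$ is at least $2\delta$. So this density is at least $\delta$ with probability at least $\delta$. Let $W$ consist of $S$ and the vertices of the segments in $\cP$. Since $|\cP|\le|X|/2$, we have $|W|\le k|S|$. By~\eqref{eq:avoid}, the probability that $u=v$ or that $\by$ has an entry in $W$ is less than $\delta/2+\delta^2/3<\delta$. Some outcome is therefore a segment disjoint from all those in $\cP$, contrary to maximality.

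\step{2}{Arrange the segments in cycles}
Form a graph $F$ on $\cP$ by joining distinct $P$ and $Q$ when $N(P)\cap N(Q)$ has density at least $\delta^2/3$. Let $h=\lceil2/\delta\rceil$, so that $\binom h2\le3/\delta^2$. If $h$ segments were pairwise non-adjacent, then the union of their sets $N(P)$ would have density greater than
\[
h\delta-\binom h2\frac{\delta^2}{3}\ge1,
\]
which is impossible. Hence $\alpha(F)\le2/\delta$, and Theorem~\ref{thm:posa} partitions $F$ into at most $2/\delta$ cycles.

\step{3}{Join the segments}
For each of these cycles $P_1\cdots P_t$ and each $i\le t$ in turn, choose
\[
\bx_i\in N(P_i)\cap N(P_{i+1})\qquad\text{(indices modulo $t$)}
\]
avoiding $S$, all segments in $\cP$ and the entries of all tuples chosen before. The intersection has density at least $\delta^2/3$, also when $t$ is $1$ or $2$. We choose one tuple per segment, so at most $|S|+2(k-1)|\cP|\le k|S|$ vertices have to be avoided at any time. Thus~\eqref{eq:avoid} shows that the choice is possible.

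The cyclic sequence $P_1\,\bx_1\,P_2\,\bx_2\cdots P_t\,\bx_t$ has distinct vertices and is of the form~\eqref{eq:form}. Each $\bx_i$ has $k-1$ entries, so any $k$ consecutive vertices meet some $P_i$ and lie within the tight walk $\bx_{i-1}\,P_i\,\bx_i$. (This is a tight walk because $\bx_{i-1}\,P_i$ and $P_i\,\bx_i$ are, and $P_i$ has more than $k$ vertices.) The sequence is therefore a tight cycle. Adding the vertices of $Y$ as single vertices, we have covered $X$ by at most $4/\delta\le C$ vertex-disjoint tight cycles.
\end{proof}

\subsection{Absorption Method}\label{sec:absmethod}

For the rest of the paper, $G$ is an $r$-edge-coloured $k$-graph with $\alpha(G)\le\alpha$.

\begin{definition}
Let $\emptyset\ne B\subseteq A\subseteq V(G)$. The pair $(A,B)$ is an \emph{$m$-absorber} if, for every $B'\subseteq B$, the set $A\setminus B'$ has a partition into at most $m$ monochromatic tight cycles. (The empty set needs no cycles.)
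\end{definition}

\begin{lemma}\label{lem:absorber}
There is a constant $\beta=\beta(k,r,\alpha)\in(0,1)$ such that, for every non-empty $U\subseteq V(G)$, there is a $1$-absorber $(A,B)$ with $A\subseteq U$ and $|B|\ge\beta|U|$.
\end{lemma}

Repeated use of this lemma gives the form that we shall need.

\begin{lemma}\label{lem:greedy}
For every $K\ge1$ there is an integer $m=m(k,r,\alpha,K)$ such that, for every non-empty $U\subseteq V(G)$, there is an $m$-absorber $(A,B)$ with $A\subseteq U$ and $|B|\ge K|U\setminus A|$.
\end{lemma}

Let $M$ be the least integer such that every $r$-edge-coloured $k$-graph on $M$ vertices has a monochromatic clique on $k+1$ vertices or an independent set of size $\alpha+1$. It exists by Ramsey's theorem~\cite{R}, with the non-edges as an extra colour.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Put $\eta=1/(4rM^{k+1})$, $D=C(k+1,\eta)$ and $\beta=1/(2D^2)$, and note that $D\ge1/\eta\ge M^2$. Let $n=|U|$. If $\beta n\le1$, let $A=B$ consist of one vertex of $U$. So assume that $n>2D^2$.

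With probability at least $1/2$, a sequence of $M$ random vertices of $U$ has no repetition, and then some $k+1$ of its terms span a monochromatic clique. By the union bound there is a colour, say red, such that $k+1$ random vertices of $U$ are distinct and span a red clique with probability at least $1/(2rM^{k+1})=2\eta$. Let $H$ be the $(k+1)$-graph on $U$ whose edges are these red cliques. By averaging, at least $\eta n$ vertices are $\eta$-dense to $U^k$ in $H$. Let $X$ consist of $\lfloor n/D\rfloor$ of them.

Apply Lemma~\ref{lem:key} to $H$, with $S=X$ and $B_1=\dots=B_k=U$. One of the resulting cycles contains at least $|X|/D\ge\beta n>1$ vertices of $X$. It therefore has the form $v_1\,\bz_1\cdots v_\ell\,\bz_\ell$, where $\ell\ge\beta n$ and each $\bz_i$ is a $k$-tuple. Let $A$ be its vertex set and let $B=\{v_1,\dots,v_\ell\}$.

Delete any subset of $B$ from this cyclic sequence. At least $2k$ vertices remain. Any two deleted vertices are separated by a whole $k$-tuple, so $k$ consecutive remaining vertices skip at most one deleted vertex. They therefore lie in an edge of $H$, and so form a red edge of $G$. Thus what remains is a red tight cycle.
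\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Choose $m\ge1$ with $K(1-\beta)^m\le\beta$. Apply Lemma~\ref{lem:absorber} to $U$, remove the vertices of the $1$-absorber, and repeat until $m$ of them have been found or no vertex is left. Let $A$ be the set of all removed vertices, and let $B$ be the second member of the first $1$-absorber. Then $(A,B)$ is an $m$-absorber, and $K|U\setminus A|\le K(1-\beta)^m|U|\le\beta|U|\le|B|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G_s$ be the $k$-graph on $V(G)$ formed by the edges of colour $s$. Put $\e=1/(r(\alpha+1)^k)$ and $C=C(k,\e)$, and let $m$ be given by Lemma~\ref{lem:greedy} for $K=kC$.

\step{1}{Choose the absorbers}
Start with $U_1=V(G)$. In round $j=1,2,\dots$, provided that $U_j\ne\emptyset$, use Lemma~\ref{lem:greedy} to find an $m$-absorber $(A_j,B_j)$ with $A_j\subseteq U_j$ such that $R_j:=U_j\setminus A_j$ satisfies
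\begin{equation}\label{eq:size}
|B_j|\ge kC|R_j|.
\end{equation}
Let $X_j$ be the set of those $v\in R_j$ for which there are a colour $s$ and indices $i_1<\dots<i_{k-1}\le j$ such that $v$ is $\e$-dense to $B_{i_1}\times\dots\times B_{i_{k-1}}$ in $G_s$. (So $X_j=\emptyset$ if $j<k-1$.) Put $U_{j+1}=R_j\setminus X_j$.

\step{2}{Bound the number of rounds}
Suppose that there are more than $\alpha$ rounds. The sets $B_1,\dots,B_{\alpha+1}$ are non-empty and disjoint. Choose a random vertex $b_j$ from each $B_j$. Given $i_1<\dots<i_{k-1}<j\le\alpha+1$, the vertex $b_j$ lies in $U_j=R_{j-1}\setminus X_{j-1}$, so in no colour is it $\e$-dense to $B_{i_1}\times\dots\times B_{i_{k-1}}$. Hence $\{b_{i_1},\dots,b_{i_{k-1}},b_j\}$ is an edge of $G$ with probability at most $r\e$. Since $\binom{\alpha+1}{k}r\e<1$, some outcome is an independent set of size $\alpha+1$, a contradiction.

The process therefore ends after $t\le\alpha$ rounds, and $V(G)$ is the disjoint union of the sets $A_1,\dots,A_t$ and $X_1,\dots,X_t$.

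\step{3}{Absorb}
Split each $X_j$ into at most $r\alpha^{k-1}$ classes, so that one choice of $s$ and $i_1,\dots,i_{k-1}$ in Step~1 works for all vertices of a class. We cover the classes one at a time, first those in $X_t$, then those in $X_{t-1}$, and so on. Each class $X$ will be covered by at most $C$ monochromatic tight cycles, which lie in $X\cup B_1\cup\dots\cup B_t$ and have at most $k|X|$ vertices in total.

Let $X\subseteq X_j$ be the next class. The earlier cycles do not meet $X$. Let $S$ consist of $X$ and the vertices of these cycles. The class $X$ and all earlier classes are disjoint subsets of $R_j$, so $|S|\le k|R_j|$. For $i\le j$ we have $R_j\subseteq R_i$, so~\eqref{eq:size} gives $|B_i|\ge C|S|$. Lemma~\ref{lem:key}, applied to $G_s$ and $B_{i_1},\dots,B_{i_{k-1}}$, now gives the required cycles, disjoint from each other and from the earlier ones.

In the end, at most $r\alpha^kC$ disjoint cycles cover $X_1\cup\dots\cup X_t$, and they meet each $A_j$ in a subset of $B_j$. As $(A_j,B_j)$ is an $m$-absorber, the rest of $A_j$ has a partition into at most $m$ monochromatic tight cycles. This proves the theorem with $c=r\alpha^kC+\alpha m$.\qed

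\medskip
Since $\alpha<M$ and one may take $m=\lceil\beta^{-1}\ln(kC/\beta)\rceil$, the proof gives $c\le(rM)^{O(k2^k)}$, whatever the number of vertices of $G$.

\end{document}
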